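\documentclass[11pt]{article}
\usepackage[letterpaper,hmargin=2.1cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\RE}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\inv}[1]{\frac{1}{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\width}{width}
\DeclareMathOperator{\ex}{ex}

\begin{document}

\title{Approximate Polytope Membership in Constant Time,\\ with Optimal Space and Linear Preprocessing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a convex polytope in $\RE^d$ given by $n$ halfspaces, where $d$ is fixed. An $\eps$-approximate membership query must accept the points of $K$ and reject the points farther than $\eps\cdot\diam(K)$ from $K$. The best previous data structure, due to Arya, da Fonseca, and Mount, has query time $O(\log\inv\eps)$, space $O(1/\eps^{(d-1)/2})$, and preprocessing time $O(n\log\inv\eps+1/\eps^{(d-1)/2+\alpha})$ for any constant $\alpha>0$. The classical solution with constant query time takes space $O(1/\eps^{d-1})$.

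We give three results. First, in the model of that classical solution, we achieve query time $O(1)$, space $O(1/\eps^{(d-1)/2})$, and deterministic preprocessing time $O(n+1/\eps^{(d-1)/2})$ simultaneously. Second, we keep the query time constant while compressing the structure to $O(1/\eps^{(d-1)/2})$ \emph{bits}, which matches the information-theoretic lower bound. Third, we compute an $\eps$-kernel of worst-case optimal size, and $\eps$-approximations to the diameter and the width of $n$ points, in deterministic time $O(n+1/\eps^{(d-1)/2})$.
\end{abstract}

\section{Introduction} \label{sec:intro}

Testing whether a point lies in a convex polytope is among the most basic geometric search problems. Fix a dimension $d\ge2$, and let $K\subset\RE^d$ be a full-dimensional polytope, given as the intersection of $n$ closed halfspaces. For $0<\eps\le1/2$, an \emph{$\eps$-approximate polytope membership query} receives a point $q$. The answer must be positive if $q\in K$ and negative if $q$ is farther than $\eps\cdot\diam(K)$ from $K$. In all other cases both answers are allowed.

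Two classical constructions give extreme solutions. Dudley's approximating polytope \cite{Dud74} has $O(1/\eps^{(d-1)/2})$ facets, which a query can test one at a time. The grid of Bentley, Faust, and Preparata \cite{BFP82} answers queries in constant time with the help of the floor function, but takes space $O(1/\eps^{d-1})$. Arya, da Fonseca, and Mount \cite{AFM18a} studied the trade-offs between the two. For each constant $\alpha\ge4$, their quadtree structure has query time $O((\log\inv\eps)/\eps^{(d-1)/\alpha})$ and space
\[
  O\Big(1/\eps^{(d-1)\left(1-\frac{2\lfloor\log_2\alpha\rfloor-2}{\alpha}\right)}\Big).
\]
The same authors later used a hierarchy of Macbeath regions to obtain query time $O(\log\inv\eps)$ with Dudley's space \cite{AFM17a}. They also showed how to build such a structure in time $O(n\log\inv\eps+1/\eps^{(d-1)/2+\alpha})$, for any constant $\alpha>0$ \cite{AFM17b}. Abdelkader and Mount \cite{AbM18,AbM24} gave simpler structures with the same query time and space.

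Our main result is that Dudley's space and the query time of Bentley, Faust, and Preparata can be had together. Moreover, the construction takes time linear in the size of the input plus the space bound.

\begin{theorem} \label{thm:main}
Given a convex polytope $K$ in $\RE^d$ as the intersection of $n$ halfspaces, and $0<\eps\le1/2$, there is a data structure for $\eps$-approximate polytope membership queries with
\[
  \text{Query time: } O(1) \qquad
  \text{Space: } O\big(1/\eps^{\frac{d-1}{2}}\big) \qquad
  \text{Preprocessing: } O\big(n+1/\eps^{\frac{d-1}{2}}\big).
\]
All bounds are deterministic and worst-case, and the constant factors depend only on $d$. Each negative answer comes with an input halfspace that does not contain the query point.
\end{theorem}

The model is the real RAM with square roots and the floor function. We take floors only of numbers bounded by a polynomial in $n$ and $1/\eps$. The grid-based solutions of \cite{BFP82,AFM18a} rely on the same operation, whereas the logarithmic query algorithm of \cite{AFM17a} does not need it.

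Theorem~\ref{thm:main}, like the earlier results, counts space in words. The information-theoretic lower bound, which goes back to the metric entropy of convex sets \cite{Dud74,Bro76}, is $\Omega(1/\eps^{(d-1)/2})$ \emph{bits}. Our second result closes this gap as well. We say that $K$ is in \emph{canonical position} if $B\subseteq K\subseteq dB$, where $B$ is the unit ball centered at the origin. Every polytope can be put in this position by an affine map. A \emph{fixed-point query} is a point whose coordinates have $O(\log\inv\eps)$ bits, at least $\log_2(d/\eps)$ of them after the binary point.

\begin{theorem} \label{thm:bits}
Given a convex polytope $K$ in $\RE^d$ in canonical position and $0<\eps\le1/2$, there is a data structure for fixed-point $\eps$-approximate membership queries, on a word RAM with $\Theta(\log\inv\eps)$-bit words, with
\[
  \text{Query time: } O(1) \qquad
  \text{Space: } O\big(1/\eps^{\frac{d-1}{2}}\big) \text{ bits}.
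\]
Every data structure for this problem, whatever its query time, needs $\Omega(1/\eps^{(d-1)/2})$ bits in the worst case.
\end{theorem}

Our third result concerns a set $P$ of $n$ points. For a unit vector $v$, let $\width_v(P)=\max_{a,a'\in P}\ang{a-a',v}$. The maximum and the minimum of this quantity over $v$ are the \emph{diameter} and the \emph{width} of $P$. An \emph{$\eps$-kernel} \cite{AHV04} is a subset that preserves every $\width_v$ up to a factor of $1-\eps$. An \emph{$\eps$-approximate extreme-point query} receives $v$ and returns a point $a\in P$ with $\ang{a,v}\ge\max_{a'\in P}\ang{a',v}-\eps\cdot\width_v(P)$.

\begin{theorem} \label{thm:points}
Given a set $P$ of $n$ points in $\RE^d$ and $0<\eps\le1/2$, each of the following can be computed deterministically in time $O(n+1/\eps^{(d-1)/2})$:
\begin{enumerate}
\item[$(i)$] a structure of size $O(1/\eps^{(d-1)/2})$ that answers $\eps$-approximate extreme-point queries in $O(1)$ time;
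\item[$(ii)$] an $\eps$-kernel of size $O(1/\eps^{(d-1)/2})$;
\item[$(iii)$] the diameter and the width of $P$, up to a factor of $1+\eps$.
\end{enumerate}
\end{theorem}

When $n\le1/\eps^{(d-1)/2}$, the set $P$ is itself a kernel of the required size. Thus a kernel of worst-case optimal size can be found in $O(n)$ time for every $\eps$. The previous running time for these problems was $O(n\log\inv\eps+1/\eps^{(d-1)/2+\alpha})$ \cite{AFM17b,AFM18b}, with query time $O(\log^2\inv\eps)$ for directional widths. Chan \cite{Cha18} independently obtained similar bounds for kernels and diameter by using Chebyshev polynomials.

\medskip

We work with convex functions of $k=d-1$ variables (Section~\ref{sec:prelim}). To evaluate such a function with error $h$, we cover its domain by $O(N)$ cubes of side $2\sqrt h$, where $N=1/h^{k/2}$. On a cube $Q$ the function deviates from an affine function by at most some amount $s_Qh$. We refine $Q$ by a tree of \emph{constant depth} whose cells are parallelepipeds approximating Macbeath regions, and each node finds the appropriate child in a table of size $O(\sqrt{s_Q})$ (Section~\ref{sec:ds}). If this tree has $t_Q$ nodes, then
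\[
  \sum_Q s_Q=O(N) \qquad\text{and}\qquad \sum_Q t_Q^2=O(N)
\]
(Section~\ref{sec:space}). By the Cauchy--Schwarz inequality the tables have total size $O(N)$.

The preprocessing (Section~\ref{sec:preproc}) has two parts. One is a linear-time approximate Legendre transform, which halves the error for a function and its conjugate together. The other is a pruning step, which discards a constant fraction of the input. Theorems~\ref{thm:bits} and~\ref{thm:points} are proved in Sections~\ref{sec:bits} and~\ref{sec:points}. The bound on $\sum t_Q^2$ and the cost of the transform both come from one geometric inequality, the \emph{square-integral bound}, which we prove in Section~\ref{sec:proof}.

Several ingredients have close precedents. Macbeath regions \cite{Mac52} were brought to membership queries in \cite{AFM17a}, and rescaling inside each region for a constant number of rounds is the basis of \cite{AFM17b}. Using the Mahler volume to charge small regions to large dual regions is the idea behind the area-product bound of \cite{AFM18a}. Arya, Arya, da Fonseca, and Mount \cite{AAFM22} developed it into a bound on the number of Macbeath regions of each given volume. Our inequality is a version of theirs for functions, summed over all volumes with no logarithmic loss. Its proof is in the spirit of the duality of volumes in the Funk geometry \cite{Fai24,ArM26}. Pruning with nets comes from low-dimensional linear programming \cite{Cla95,ChM96}. Linear-time Legendre transforms are known for product grids \cite{Luc97}, but a product grid that achieves error $h$ generally has about $N^2$ points.

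\section{Preliminaries} \label{sec:prelim}

Throughout, $k=d-1$, and all hidden constants depend only on $d$. We write $|x|$ for the Euclidean norm, $B$ for the closed unit ball of the ambient space, $I$ for the cube $[-1,1]^k$, and $e_1,\dots,e_k$ for the standard basis of $\RE^k$. Given an error parameter $0<h\le1$, we always set
\[
  \rho=\sqrt h \qquad\text{and}\qquad N=1/h^{k/2}.
\]

\subsection{Admissible Functions and Conjugates}

An affine function on $\RE^k$ is written $\ell(x)=\ang{p_\ell,x}-b_\ell$, and $p_\ell$ is its \emph{slope}. It is a \emph{minorant} of $f$ if $\ell\le f$ everywhere, and then its \emph{gap} at $x$ is $\gap_\ell(x)=f(x)-\ell(x)$. A minorant with zero gap at $x$ \emph{supports} $f$ at $x$. The slopes of these minorants form the set $\partial f(x)$.

The \emph{conjugate} of $f$ is $f^*(p)=\sup_x(\ang{p,x}-f(x))$. We use the following standard facts about finite convex functions \cite{Roc70}. We have $f^{**}=f$, and $p\in\partial f(x)$ if and only if $x\in\partial f^*(p)$. The function $\ell$ is a minorant of $f$ if and only if $b_\ell\ge f^*(p_\ell)$. Finally, $f_1\le f_2+\eta$ implies $f_2^*\le f_1^*+\eta$.

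Let $\phi(x)=|x|^2/2$. To avoid boundary effects, we call $f:\RE^k\to\RE$ \emph{admissible} if it is convex and $f(x)=\phi(x)$ whenever $|x|\ge1$.

\begin{lemma} \label{lem:admissible}
If $f$ is admissible, then so is $f^*$. Moreover, $|p|\le\max(1,|x|)$ for all $p\in\partial f(x)$, and $|f-\phi|\le1$.
\end{lemma}

\begin{proof}
If $|p|>1$, then $f$ has gradient $p$ at the point $p$, so $f^*(p)=\phi(p)$. The function $f^*$ is finite and convex, hence continuous, and so it is admissible. If $p\in\partial f(x)$ and $|p|>1$, then $x\in\partial f^*(p)=\{p\}$. This proves the bound on slopes. In particular $f$ is $1$-Lipschitz on $B$. Being convex and equal to $1/2$ on the unit sphere, it lies between $-1/2$ and $1/2$ on $B$.
\end{proof}

An \emph{$h$-oracle} for $f$ is a function $\wt f$, computable in $O(1)$ time, with $|\wt f-f|\le h$ everywhere. By the lemma, $\phi$ is a $1$-oracle for every admissible function.

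A finite set $L$ of affine functions is \emph{admissible} if each $\ell\in L$ has its slope in $B$ and satisfies $\ell(x)\le\phi(x)$ for $|x|\ge1$. Its \emph{envelope} $f_L=\max(\phi,\max_{\ell\in L}\ell)$ is then an admissible function.

\subsection{From Polytopes to Envelopes} \label{sec:charts}

For a finite set $X\subset\RE^d$, let $\mu_X(x)=\max_{a\in X}\ang{a,x}$. We say that $X$ is \emph{$\gamma$-centered} if $\gamma|x|\le\mu_X(x)\le|x|$ for all $x$. Here $\gamma>0$ will always be a constant depending only on $d$.

By homogeneity, $\mu_X$ is determined by its values on the $2d$ facets of $[-1,1]^d$. Fix one of them, say $x_i=\sigma$ with $\sigma=\pm1$. Let $\beta=\lceil4k/\gamma\rceil$ and $\theta=1/(4\beta)$. For $y\in\RE^k$, let $\hat y\in\RE^d$ be obtained from $\beta y$ by inserting $\sigma$ as the $i$th coordinate. The facet then corresponds to the cube $I/\beta\subseteq B$.

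\begin{lemma} \label{lem:chart}
If $X$ is $\gamma$-centered, then the set $L$ of functions $y\mapsto\theta\ang{a,\hat y}$, $a\in X$, is admissible. For $y\in I/\beta$ we have $f_L(y)=\theta\mu_X(\hat y)\ge\theta\gamma$.
\end{lemma}

\begin{proof}
Since $|a|\le1$, the slopes have length at most $\theta\beta=1/4$. For $|y|\ge1$ we have $\theta\ang{a,\hat y}\le2\theta\beta|y|\le\phi(y)$. For $y\in I/\beta$ we have $\phi(y)\le k/(2\beta^2)\le\theta\gamma/2$, whereas $\mu_X(\hat y)\ge\gamma$ because $|\hat y|\ge1$.
\end{proof}

\subsection{Sections and Macbeath Regions}

Let $f$ be admissible, and let $F=f+\phi$. For $x,v\in\RE^k$ and $H>0$, define
\[
  \Delta_x(v)=F(x+v)+F(x-v)-2F(x)
  \qquad\text{and}\qquad
  M_H(x)=\{v:\Delta_x(v)\le H\}.
\]
We call $M_H(x)$ the \emph{section} of height $H$ at $x$. Up to translation, it is the projection of a Macbeath region of the epigraph of $F$. The function $\Delta_x$ is convex and even, vanishes at the origin, and is at least $|v|^2$. Hence $M_H(x)$ is a symmetric convex body, and
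\begin{equation} \label{eq:scale}
  M_H(x)\subseteq\sqrt H\,B, \qquad M_H(x)\subseteq M_{tH}(x)\subseteq tM_H(x) \quad (t\ge1).
\end{equation}
The second differences of $f$ are at most those of $F$. Therefore, if $g$ is either $f$ or $F$, and $\lambda$ supports $g$ at $x$, then
\begin{equation} \label{eq:flat}
  0\le g-\lambda\le H \quad\text{on } x+M_H(x).
\end{equation}
From an $h$-oracle for $f$ we can compute in $O(1)$ time an estimate $\wt\Delta_x(v)$ that is within $4h$ of $\Delta_x(v)$.

The next lemma is the analogue of a well-known property of Macbeath regions \cite{ELR70}.

\begin{lemma} \label{lem:stable}
If $y\in x+\inv2M_H(x)$, then $\inv4M_H(x)\subseteq M_H(y)\subseteq2M_H(x)$.
\end{lemma}

\begin{proof}
Write $y=x+w$, and let $G=F-\lambda\ge0$, where $\lambda$ supports $F$ at $x$. If $v\in M_H(x)$, then $w\pm v/2\in M_H(x)$. By~\eqref{eq:flat} we get $\Delta_y(v/2)\le2H$, and so $v/4\in M_H(y)$.

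Now let $v\in M_H(y)$, so that $G(y+v)+G(y-v)\le H+2G(y)$. The point $x\pm v/2$ is the midpoint of $y\pm v$ and $x-w$. Hence
\[
  \Delta_x(v/2)\le H/2+G(x+w)+G(x-w)=H/2+\Delta_x(w)\le H. \qedhere
\]
\end{proof}

Our analysis rests on the following inequality, whose proof is deferred to Section~\ref{sec:proof}.

\begin{lemma}[Square-Integral Bound] \label{lem:square}
For every admissible $f$ and $0<h\le1$,
\[
  \int_{5I}\frac{dx}{\vol(M_h(x))^2}=O(1/h^k).
\]
\end{lemma}

\section{The Data Structure and Construction} \label{sec:ds}

Given an $h$-oracle for an admissible function $f$, we build a forest, called the \emph{atlas} of $f$. Each node $u$ has a center $x_u$, a nonsingular matrix $A_u$, and a height $H_u\ge h$. Let $E_u=A_uI$. The \emph{cell} of $u$ is $C_u=x_u+E_u$, and its \emph{expanded cell} is $C_u^+=x_u+2E_u$. We maintain the invariant
\begin{equation} \label{eq:inv}
  4E_u\subseteq M_{H_u}(x_u).
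\end{equation}
The \emph{local coordinates} of a point $x$ are $A_u^{-1}(x-x_u)$, and \emph{local distance} is the $\ell_\infty$ distance in these coordinates. The \emph{$m$-subdivision} of $C_u$ splits it into $m^k$ translates of $E_u/m$, called \emph{subcells}. With the floor function, a subcell containing a given point of $C_u$ is found in $O(1)$ time.

The cells of the roots are the cubes $Q=z+\rho I$, for $z\in2\rho\ZZ^k\cap3I$. There are $O(N)$ of them, they cover $2I$, and they do not depend on $f$. For each of them we compute
\[
  s_Q=4k+\inv h\sum_{i=1}^k\wt\Delta_z(4k\rho e_i).
\]
Then $s_Qh\ge\sum_i\Delta_z(4k\rho e_i)\ge16h$. The cube $4\rho I$ lies in the convex hull of the vectors $\pm4k\rho e_i$, and so
\begin{equation} \label{eq:root}
  4\rho I\subseteq M_{s_Qh}(z).
\end{equation}
Let $J=4k(k+1)$ and $r=r_Q=\lceil s_Q^{1/J}\rceil$. The tree of $Q$ has depth $J$, and its nodes at depth $j$ have height $r^{J-j}h$. Thus the root satisfies~\eqref{eq:inv}, and the leaves have height $h$.

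Consider a node $u$ of depth less than $J$. Let $H=H_u/r$ and $R(y)=M_H(y)\cap E_u$. The children of $u$ will approximate sets of this form.

\begin{lemma} \label{lem:shape}
For $y\in C_u$ we have $E_u/(2r)\subseteq R(y)$. In $O(r^{k^2})$ time we can compute a symmetric parallelepiped $E(y)$ with
\[
  \inv{72k}R(y)\subseteq E(y)\subseteq\inv4R(y).
\]
\end{lemma}

\begin{proof}
Write $R=R(y)$. For $v\in E_u$, the points $y\pm v$ lie in $x_u+4E_u$. By~\eqref{eq:inv} and~\eqref{eq:flat} we have $\Delta_y(v)\le2H_u=2rH$, which gives the first claim.

Let $\Lambda$ be the lattice $A_u\ZZ^k/(4r)$, and let $W=\{v\in\Lambda\cap E_u:\wt\Delta_y(v)\le5H\}$. This set has $O(r^k)$ elements. Since $h\le H$, we have $\Lambda\cap R\subseteq W\subseteq9R$. If $v\in R/2$, then the vertices of a lattice cell containing $v$ lie in $v+E_u/(4r)\subseteq R$. Hence $R/2\subseteq\conv W$.

By exhaustive search, choose a $k\times k$ matrix $A$ with columns in $W$ that maximizes $|\det A|$. Cramer's rule gives $W\subseteq AI$. Therefore $R/2\subseteq AI\subseteq9kR$, and we take $E(y)=AI/(36k)$.
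\end{proof}

The children of $u$ are created by the following procedure.

\medskip
\noindent Split$(u)$:
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item[(1)] Go through the subcells of the $(288kr)$-subdivision of $C_u$ in any order. Let $y$ be the center of the current subcell.
\item[(2)] If $y\in x_v+\inv2E_v$ for some child $v$ created earlier, link the subcell to $v$.
\item[(3)] Otherwise create a child $v$ with $x_v=y$, $E_v=E(y)$, and $H_v=H$, and link the subcell to $v$.
\end{enumerate}

By Lemma~\ref{lem:shape}, every child $v$ satisfies~\eqref{eq:inv}, and $E_u/(144kr)\subseteq E_v\subseteq E_u/4$. The first inclusion shows that each subcell lies in the cell of the child to which it is linked. The second gives $C_v^+\subseteq C_u^+$, so all expanded cells lie in $5I$. Since $u$ has $O(r^k)$ subcells and children, Split$(u)$ takes time and space $O(r^{k(k+1)})=O(s_Q^{1/4})$.

To \emph{locate} a point $x\in2I$, we round it to find a root cube containing it, and we then follow $J$ links. This takes $O(1)$ time and ends at a leaf whose cell contains $x$. If the leaf cells have been subdivided, one more rounding gives a subcell containing $x$, which we call \emph{the subcell of $x$}.

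\section{Upper Bound on the Size} \label{sec:space}

The trees can be very unequal in size, so we must bound their total cost globally. We first show that the expanded cells overlap only boundedly.

\begin{lemma} \label{lem:overlap}
Every point of $\RE^k$ lies in the expanded cells of $O(1)$ nodes.
\end{lemma}

\begin{proof}
This is clear for the roots. Expanded cells are nested along each path and the depth is constant. So it suffices to show that a point $y$ lies in $C_v^+$ for only $O(1)$ children $v$ of any one node $u$.

For such a child we have $y\in x_v+\inv2M_H(x_v)$. Lemma~\ref{lem:stable} gives $\inv2R(y)\subseteq R(x_v)\subseteq4R(y)$, and hence
\[
  \inv{144k}R(y)\subseteq E_v\subseteq R(y).
\]
The centers of these children therefore lie in $y+2R(y)$. By Step~(2), the difference of any two of them lies outside $R(y)/(288k)$. A packing argument in the norm with unit ball $R(y)$ finishes the proof.
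\end{proof}

Define the \emph{weight} of a node to be $\omega(u)=h^{k/2}/\vol(E_u)$. Since $E_u\subseteq\rho I$, it is at least $2^{-k}$. Let $t_Q$ be the number of nodes in the tree of $Q$.

\begin{lemma} \label{lem:sums}
Each of the sums $\sum_Qs_Q$, $\sum_u\omega(u)$, and $\sum_Qt_Q^2$ is $O(N)$.
\end{lemma}

\begin{proof}
Fix $i$. The root centers split into $O(\rho^{1-k})$ arithmetic progressions with difference $4k\rho e_i$. Along each progression the sum of the terms $\Delta_z(4k\rho e_i)$ telescopes to a difference of two first differences of $F$. By Lemma~\ref{lem:admissible}, these are $O(\rho)$. Hence $\sum_Qs_Q=O(N+\rho^{2-k}/h)=O(N)$.

For the second sum, we claim that a node $u$ of depth $j$ satisfies $M_{H_u}(x_u)\cap\rho B\subseteq c_jE_u$, where $c_j=(144k)^j$. This is trivial for a root. If it holds for $u$, then~\eqref{eq:inv} and Lemma~\ref{lem:stable} give
\begin{equation} \label{eq:large}
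  M_{H_u}(y)\cap\rho B\subseteq2c_jE_u \quad\text{for all } y\in C_u^+.
\end{equation}
Taking $y=x_v$ for a child $v$, we get $M_{H_v}(x_v)\cap\rho B\subseteq2c_jR(x_v)\subseteq c_{j+1}E_v$. This proves the claim, and with it~\eqref{eq:large} for every node.

By~\eqref{eq:scale}, $M_h(y)$ is contained in the left side of~\eqref{eq:large}. So $\vol(M_h(y))=O(\vol(E_u))$ for $y\in C_u^+$, and therefore
\[
  \inv{\vol(E_u)}=O\left(\int_{C_u^+}\frac{dy}{\vol(M_h(y))^2}\right).
\]
Summing over $u$ and applying Lemmas~\ref{lem:overlap} and~\ref{lem:square} yields $\sum_u\omega(u)=O(h^{k/2}/h^k)=O(N)$.

Finally, the cells in the tree of $Q$ lie in a cube of side $4\rho$ and have bounded overlap. Hence the sum of $1/\omega(u)$ over this tree is $O(1)$. By the Cauchy--Schwarz inequality, $t_Q^2$ is at most a constant times the total weight of the tree. Summing over $Q$ gives the third bound.
\end{proof}

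\begin{lemma} \label{lem:atlas}
Given an $h$-oracle for an admissible function, its atlas can be built in $O(N)$ time and space. Any point of $2I$ can then be located in $O(1)$ time, without calling the oracle.
\end{lemma}

\begin{proof}
The time and space are at most a constant times
\begin{equation} \label{eq:cs}
  \sum_Qt_Q\sqrt{s_Q}\le\Big(\sum_Qt_Q^2\Big)^{1/2}\Big(\sum_Qs_Q\Big)^{1/2}=O(N).
\end{equation}
Point location was described in Section~\ref{sec:ds}.
\end{proof}

Note that~\eqref{eq:cs} remains true when the numbers $t_Q$ and $s_Q$ come from the atlases of two different functions with the same $h$. We will use this in Section~\ref{sec:prune}.

\section{Preprocessing} \label{sec:preproc}

Lemma~\ref{lem:atlas} needs an oracle, which is essentially the object that we want to construct. In this section we show how an atlas turns an oracle into a more accurate one, and then how to avoid reading the whole input once for every level of accuracy.

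\subsection{Dual Boxes}

Let $u$ be a leaf of the atlas of $f$. Define an approximate slope $q_u$ by the equations $\ang{q_u,A_ue_i}=\wt f(x_u+A_ue_i)-\wt f(x_u)$, for $1\le i\le k$. The \emph{dual box} of $u$ is
\[
  D_u=\{p:|\ang{p-q_u,A_ue_i}|\le4h\text{ for }1\le i\le k\}.
\]

\begin{lemma} \label{lem:local}
Let $\ell$ be a minorant of $f$ whose gap is at most $h$ at some point of a leaf cell $C_u$. Then $(i)$ $\gap_\ell$ is $h$-Lipschitz on $C_u$ with respect to local distance, and $(ii)$ $p_\ell\in D_u$.
\end{lemma}

\begin{proof}
We work in local coordinates. Let $\lambda$ support $f$ at $x_u$, and write $\gap_\ell=G+\psi$, where $G=f-\lambda$ and $\psi=\lambda-\ell$. By~\eqref{eq:inv} and~\eqref{eq:flat}, $0\le G\le h$ on $4I$. By convexity, $G$ is $(h/3)$-Lipschitz on $I$. The affine function $\psi$ is at least $-h$ on $4I$ and at most $h$ at some point of $I$. Hence $3\|\nabla\psi\|_1\le2h$, and~(i) follows.

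For~(ii), note that $\ang{q_u,A_ue_i}$ is within $3h$ of $\ang{p_\lambda,A_ue_i}$, which in turn is within $2h/3$ of $\ang{p_\ell,A_ue_i}$.
\end{proof}

Set $m=55k$, and consider the grid of cubes of side $\rho/m$. Let $[x]$ be the grid point obtained by rounding down each coordinate of $x$. The box $D_u$ has volume $16^kh^{k/2}\omega(u)$, and it contains the ball of radius $4\rho/\sqrt k$ about its center. So it meets $O(\omega(u))$ grid cubes. Let $\Gamma_u$ be the set of lower corners of the closed grid cubes that meet $D_u\cap5I$. Thus $[x]\in\Gamma_u$ for every $x\in D_u\cap5I$. We can list $\Gamma_u$ in $O(\omega(u))$ time by fixing one coordinate after another, finding the range of the next coordinate from a linear program of constant size. By Lemma~\ref{lem:sums}, listing $\Gamma_u$ for all leaves takes $O(N)$ time.

\subsection{Halving the Error}

The next lemma is our approximate Legendre transform. It uses the fact that if two affine functions have slopes in the same grid cube, then their difference is nearly constant on each grid cube of the domain. So one function suffices for each pair of grid cubes, and the dual boxes tell us which $O(N)$ pairs can matter.

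\begin{lemma} \label{lem:transform}
Let $f$ be admissible. Suppose we are given $h$-oracles for $f$ and $f^*$, and a set $L$ of $n$ minorants of $f$ with slopes in $2I$. In $O(n+N)$ time we can build a structure of size $O(N)$ that, given $x\in B$, returns in $O(1)$ time either nothing or an element $\ell_x\in L$. If some $\ell\in L$ has $\gap_\ell(x)\le h/2$, then an element is returned, and $\ell_x(x)\ge\ell(x)-h/5$.
\end{lemma}

\begin{proof}
Build the atlases of $f$ and $f^*$, which we call \emph{primal} and \emph{dual}, and form the $m$-subdivision of every leaf cell. Then proceed as follows.
\begin{enumerate}
\item[(1)] Locate the slope of each $\ell\in L$ in the dual atlas. In each subcell of each dual leaf $u$, retain only a function minimizing $b_\ell-\ang{q_u,p_\ell}$.
\item[(2)] For each retained $\ell$, with dual leaf $u$, and each $z\in\Gamma_u$, enter $\ell$ under the key $(z,[p_\ell])$. Among the functions entered under a key $(z,z')$, declare one with the largest value at $z$ to be the \emph{winner}.
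\item[(3)] For each subcell of each primal leaf $v$, with center $y$, request the winners of the keys $([y],z')$ for $z'\in\Gamma_v$. If there are any, store with the subcell one that has the largest value at $y$.
\end{enumerate}
A query returns the function stored with the subcell of $x$.

Step~(1) takes $O(n+N)$ time. A leaf has $m^k=O(1)$ subcells, so there are $O(N)$ entries and requests. A key amounts to $2k$ integers, each from a range of size $O(1/\rho)=O(N)$. One radix sort of all entries and requests thus finds the winners and answers the requests in $O(N)$ time.

For correctness, suppose that $\gap_\ell(x)\le h/2$. Let $v$ be the primal leaf of $x$, and let $y\in5I$ be the center of the subcell of $x$. We will replace $\ell$ several times, increasing the gap by at most $(9k+2)h/m\le h/5$ in total. Thus all gaps stay below $h$, as Lemma~\ref{lem:local} requires. To begin, Lemma~\ref{lem:local}(i) gives $\gap_\ell(y)\le\gap_\ell(x)+h/m$.

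Let $u$ be the dual leaf of $p_\ell$. The function $p\mapsto\ang{y,p}-f(y)$ is a minorant of $f^*$. Since $f^*(p_\ell)\le b_\ell$, its gap at $p_\ell$ is at most $\gap_\ell(y)$. By Lemma~\ref{lem:local}(ii) applied to $f^*$, we have $y\in D_u$. Let $\ell'$ be the function retained in the subcell of $p_\ell$. The two slopes are at local distance at most $2/m$, so the choice of $\ell'$ gives
\[
  \ell(y)-\ell'(y)\le\ang{p_\ell-p_{\ell'},y-q_u}\le8kh/m.
\]
Since $[y]\in\Gamma_u$, the function $\ell'$ is entered under the key $([y],[p_{\ell'}])$. The winner $\ell''$ of this key satisfies
\[
  \ell'(y)-\ell''(y)\le\ang{p_{\ell'}-p_{\ell''},y-[y]}\le k(\rho/m)^2\le kh/m.
\]
By Lemma~\ref{lem:local}(ii) applied to $f$, we have $p_{\ell'}\in D_v$, so this key is requested in Step~(3). Hence $\ell_x$ exists and $\ell_x(y)\ge\ell''(y)$. Finally, Lemma~\ref{lem:local}(i) gives $\gap_{\ell_x}(x)\le\gap_{\ell_x}(y)+h/m$. The four losses add up to $(9k+2)h/m$.
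\end{proof}

\begin{lemma} \label{lem:halve}
Given an admissible set $L$ of size $n$ and $h$-oracles for $f_L$ and $f_L^*$, we can construct $(h/2)$-oracles for both functions in $O(n+N)$ time. The new oracles do not call the old ones.
\end{lemma}

\begin{proof}
Let $f=f_L$, and apply Lemma~\ref{lem:transform} to $L$. Set $f_1(x)=\max(\phi(x),\ell_x(x))$ if $x\in B$ and $\ell_x$ exists, and $f_1(x)=\phi(x)$ otherwise. Wherever $f>\phi$, some element of $L$ has zero gap. Hence $f-h/5\le f_1\le f$.

For each center $y\in2I$ of a primal subcell, form the function $p\mapsto\ang{y,p}-f_1(y)-h/5$. These are $O(N)$ minorants of $f^*$. Given $p\in B$, choose $x\in\partial f^*(p)\subseteq B$, and let $y\in2I$ be the center of the subcell of $x$. The function $\ang{p,\cdot}-f^*(p)$ supports $f$ at $x$, so Lemma~\ref{lem:local}(i) gives $f(y)+f^*(p)-\ang{p,y}\le h/m$. Thus the minorant formed from $y$ has gap at most $h/m+h/5\le h/4$ at $p$.

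Now apply Lemma~\ref{lem:transform} to $f^*$ and these minorants. The resulting structure evaluates $f^*$ on $B$ with error at most $h/4+h/5<h/2$. Outside $B$ we use $\phi$.
\end{proof}

\subsection{Pruning the Input} \label{sec:prune}

Starting from $\phi$ and iterating Lemma~\ref{lem:halve} takes $O(n\log\inv h+N)$ time. To remove the logarithm, we discard most of $L$ after solving a constant number of subproblems of size $O(N)$.

We use the following result \cite{Mat95,ChM96}. Given a finite set of points in $\RE^d$, one can compute deterministically in linear time a \emph{$(1/4)$-net} of size $O(1)$. This is a subset that meets every open halfspace containing more than a quarter of the points.

\begin{lemma} \label{lem:prune}
There is a constant $c_0\ge1$ with the following property. Given an admissible set $L$ of size $n$, we can find $L'\subseteq L$ with
\[
  |L'|\le n/4+c_0N \qquad\text{and}\qquad f_L\le f_{L'}+9h.
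\]
This takes $O(n+N)$ time, plus the time to construct $h$-oracles for $f_S^*$ for $2k+1$ subsets $S\subseteq L$, each of size at most $c_0N$.
\end{lemma}

\begin{proof}
We construct subsets $S_0\subseteq S_1\subseteq\dots\subseteq S_{2k}$ of $L$. Let $g_i=f_{S_i}^*$, so that $g_{i+1}\le g_i$. Define the \emph{excess} of $\ell\in L$ in round $i$ to be
\[
  \ex_i(\ell)=g_i(p_\ell)-b_\ell=\sup_x\big(\ell(x)-f_{S_i}(x)\big).
\]
It is nonpositive for $\ell\in S_i$, and an $h$-oracle for $g_i$ estimates it with error at most $h$.

\emph{The initial set.} Let $L_Q$ be the set of functions whose slopes are rounded to the root cube $Q$. For each $Q$, take a $(1/4)$-net of the points $(p_\ell,b_\ell)\in\RE^d$, $\ell\in L_Q$. Let $S_0$ be the union of these nets, so that $|S_0|=O(N)$. For the rest of the proof, $s_Q$ refers to the atlas of $g_0$.

Let $\lambda$ support $g_0$ at the center of $Q$. The open halfspace $\{(p,b):b<\lambda(p)\}$ contains no point of the net of $Q$. Hence at least three quarters of the functions in $L_Q$ satisfy $b_\ell\ge\lambda(p_\ell)$. Call these functions \emph{good}. By~\eqref{eq:root} and~\eqref{eq:flat}, they have $\ex_0(\ell)\le s_Qh$.

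\emph{The rounds.} Let $m_Q=\lceil s_Q^{1/(2k)}\rceil\ge2$. Given $S_i$, build the atlas of $g_i$, and form the $m_Q$-subdivision of each leaf cell in the tree of $Q$. Locate all slopes. From each nonempty subcell pick a function of largest estimated excess, and add these functions to $S_i$ to obtain $S_{i+1}$. Since $m_Q^k=O(\sqrt{s_Q})$, the remark following Lemma~\ref{lem:atlas} shows that there are $O(N)$ subcells. So a round adds $O(N)$ functions and takes $O(n+N)$ time. We claim that
\begin{equation} \label{eq:contract}
  \ex_{i+1}(\ell)\le\frac{\ex_i(\ell)}{m_Q}+3h \quad\text{for all } \ell\in L_Q.
\end{equation}

Let $u$ be the leaf of $p=p_\ell$, and let $\ell'$, with slope $p'$, be the function picked in the subcell of $p$. The point $p''=p'+m_Q(p-p')$ lies in $x_u+3E_u$, and $p=(1-1/m_Q)p'+p''/m_Q$. Consider the nonnegative function $\delta=g_i-g_{i+1}$. By~\eqref{eq:inv} and~\eqref{eq:flat}, on $x_u+4E_u$ it is the sum of a concave function and a function with values in $[0,h]$. Therefore
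\[
  \delta(p)\ge\Big(1-\inv{m_Q}\Big)\delta(p')+\frac{\delta(p'')}{m_Q}-h\ge\Big(1-\inv{m_Q}\Big)\delta(p')-h.
\]
Since $\ell'\in S_{i+1}$, we have $\delta(p')\ge\ex_i(\ell')\ge\ex_i(\ell)-2h$. Now~\eqref{eq:contract} follows from $\ex_{i+1}(\ell)=\ex_i(\ell)-\delta(p)$.

\emph{The output.} Iterating~\eqref{eq:contract}, every good function has $\ex_{2k}(\ell)\le s_Qh/m_Q^{2k}+6h\le7h$. Let $L'$ consist of $S_{2k}$ and the functions whose estimated excess in round $2k$ is greater than $8h$. None of the latter is good, so there are at most $n/4$ of them. Every $\ell\notin L'$ has excess at most $9h$, and so $\ell\le f_{L'}+9h$.
\end{proof}

\subsection{The Complete Algorithm}

\begin{lemma} \label{lem:build}
Given an admissible set $L$ of size $n$ and $h=2^{-j}$ for an integer $j\ge0$, we can construct $h$-oracles for $f_L$ and $f_L^*$ deterministically in $O(n+N)$ time.
\end{lemma}

\begin{proof}
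Let $c_1=4(2k+2)c_0$. We use the following recursive procedure.

\medskip
\noindent Build$(L,h)$:
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item[(1)] If $h=1$, return $\phi$ for both oracles.
\item[(2)] If $n\le c_1N$, call Build$(L,2h)$, apply Lemma~\ref{lem:halve}, and return the result.
\item[(3)] Otherwise compute $L'$ by Lemma~\ref{lem:prune}, obtaining the required oracles from calls Build$(S,h)$. Call Build$(L',h)$. Its output is a pair of $10h$-oracles, and hence $16h$-oracles, for $f_L$ and $f_L^*$. Apply Lemma~\ref{lem:halve} to $L$ four times. (If $16h>1$, start from $\phi$ instead and apply it $j$ times.)
\end{enumerate}

In Step~(3) there are $2k+2$ recursive calls, and their inputs have total size at most $n/4+(2k+2)c_0N\le n/2$. So the procedure terminates, and it is correct by the lemmas cited.

Choose a constant $c$ such that the work outside the recursive calls is at most $cN$ in Steps~(1) and~(2), and at most $cn$ in Step~(3). Let $c_2=4c$ and $c_3=2((2k+2)c_2+c)$. We prove by induction on $j$, and for fixed $j$ on $n$, that the running time is at most $c_3n+c_2N$. This is clear for Step~(1). In Step~(2) the time is at most
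\[
  c_3n+2^{-k/2}c_2N+cN\le c_3n+c_2N.
\]
In Step~(3) we have $N\le n$, and the time is at most $c_3n/2+(2k+2)c_2N+cn\le c_3n$.
\end{proof}

\begin{lemma} \label{lem:extreme}
Given a $\gamma$-centered set $X$ of $n$ points in $\RE^d$, in time $O(n+1/\eps^{k/2})$ we can build a structure of size $O(1/\eps^{k/2})$ that, given $x\in\RE^d$, returns in $O(1)$ time a point $a\in X$ with $\ang{a,x}\ge(1-\eps)\mu_X(x)$.
\end{lemma}

\begin{proof}
Let $h$ be the largest power of two not exceeding $\eps\theta\gamma$. For each facet of $[-1,1]^d$, form the set $L$ of Lemma~\ref{lem:chart}, and apply Lemma~\ref{lem:build} followed by Lemma~\ref{lem:transform}. Given $x\ne0$, write $x/\|x\|_\infty=\hat y$ for a suitable facet and $y\in I/\beta$. Some element of $L$ has zero gap at $y$. So the returned function corresponds to a point $a$ with
\[
  \theta\ang{a,\hat y}\ge\theta\mu_X(\hat y)-h\ge(1-\eps)\theta\mu_X(\hat y). \qedhere
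\]
\end{proof}

We can now prove Theorem~\ref{thm:main}. An affine map that puts $K$ in canonical position can be computed deterministically in $O(n)$ time from the largest ellipsoid in $K$ (see \cite{ChM96} and \cite[Lemma~7.1]{AFM18a}). After applying it, we write the halfspaces as $\ang{a,x}\le1$, for $a\in X$. Then $K=\{x:\mu_X(x)\le1\}$, and $X$ is $(1/d)$-centered. Apply Lemma~\ref{lem:extreme} with parameter $\eps/2$.

For a query point $q$, transformed by the same map, let $a$ be the point returned. If $\ang{a,q}>1$, we answer negatively and report this halfspace. Otherwise we answer positively. In that case $\mu_X(q)\le1/(1-\eps/2)\le1+\eps$, so $q$ lies in the copy of $K$ scaled by $1+\eps$ about a point of $K$. This property is affinely invariant. In the original coordinates it implies that $q$ is within distance $\eps\cdot\diam(K)$ of $K$, which completes the proof.

\section{Bit Complexity} \label{sec:bits}

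In this section we prove Theorem~\ref{thm:bits}. We use the following result of Clark \cite{Cla96}. A string of $t$ bits can be stored in $O(t)$ bits so that the position of its $i$th one can be found in $O(1)$ time on a word RAM with $\Omega(\log t)$-bit words. This is called a \emph{select} query.

\subsection{Upper Bound}

\begin{lemma} \label{lem:bits}
Let $f$ be admissible, and let $h=4^{-j}$ with $j\ge1$. There is a structure of $O(N)$ bits that, given a rational point $x\in B$ with $O(j)$-bit numerators and denominators, returns $f(x)$ with error $O(h)$. It takes $O(1)$ time on a word RAM with $\Theta(j)$-bit words.
\end{lemma}

\begin{proof}
Fix an $h$-oracle $\wt f$ and the resulting atlas. We store the values of $f$ on a coarse grid, and we store each tree relative to these values.

\emph{Grid values.} For $z\in2\rho\ZZ^k\cap5I$, let $\nu(z)=\lfloor\wt f(z)/h\rfloor$, so that $|h\nu(z)-f(z)|\le2h$. Let $z_0,z_1,\dots$ be the grid points on a line parallel to $e_1$, and let $\delta_i=\nu(z_i)-\nu(z_{i-1})$. Lemma~\ref{lem:admissible} gives $|\delta_i|=O(1/\rho)$, and convexity gives $\delta_{i+1}-\delta_i\ge-8$. So the integers $\pi_i=\delta_i-\delta_1+9i$ are positive, strictly increasing, and $O(1/\rho)$. Moreover,
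\[
  \nu(z_i)=\nu(z_0)+i\delta_1-\frac{9i(i+1)}2+(\pi_1+\dots+\pi_i).
\]
We store $\nu(z_0)$, $\delta_1$, and the bit string with ones at the positions $\pi_i$, prepared for select queries. We cut this string into blocks of $\lceil j/2\rceil$ bits. For each block we store, in $O(j)$ bits, the sum of the positions of the ones before it. One shared table lists, for each of the $2^{\lceil j/2\rceil}$ possible blocks, the number of its ones and the sum of their offsets.

To compute $\pi_1+\dots+\pi_i$, we find $\pi_i$ by a select query, mask off the later bits of its block, and combine the table entry with the stored sum. Thus $\nu(z_i)$ is available in $O(1)$ time. Each line, like the table, takes $O(2^j)=O(1/\rho)$ bits, and we pad all lines to equal length. There are $O(\rho^{1-k})$ lines, for a total of $O(N)$ bits.

\emph{Trees.} For a root cube $Q$ with center $z$, let $\lambda_Q$ be the affine function that agrees with $h\nu$ at $z$ and at the points $z+2\rho e_i$. By~\eqref{eq:root} and~\eqref{eq:flat}, $|f-\lambda_Q|=O(s_Qh)$ on $z+2\rho I$. For a leaf $u$ in this tree, we store the integers $\lfloor(\wt f-\lambda_Q)/h\rfloor$ at the $k+1$ points $x_u$ and $x_u+A_ue_i$. They have magnitude $O(s_Q)$. Since $f$ is within $h$ of an affine function on $C_u$, affine interpolation of these values in local coordinates recovers $f-\lambda_Q$ on $C_u$ with error $O(h)$.

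An internal node stores its table of links. A child $v$ of $u$ stores $A_u^{-1}(x_v-x_u)$ and $A_u^{-1}A_v$. By construction, their entries are multiples of $1/(288kr_Q)$ in $[-1,1]$. The tree has $r_Q^{O(1)}$ nodes, and $s_Q\le r_Q^J$. So all links and numbers fit in fields whose common length is a fixed multiple of the bit length of $r_Q$. We give every node of the tree the same number $O(r_Q^k)$ of fields. The record of $Q$, consisting of $r_Q$ followed by the nodes, then has
\[
  O(t_Qr_Q^k\log r_Q)=O(t_Q\sqrt{s_Q})
\]
bits. By~\eqref{eq:cs}, the concatenation of all records has $O(N)$ bits. A second string of the same length marks where each record and its first node begin. Select queries on it give $O(1)$-time access to $r_Q$ and to every field.

A query follows the links in local coordinates, using exact rational arithmetic, and adds $\lambda_Q(x)$ to the interpolated value. All stored numbers have $O(j)$ bits, because $s_Q=O(N)$. There are $O(1)$ arithmetic operations, so all intermediate numbers have $O(j)$ bits as well.
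\end{proof}

Let $K=\{x:\mu_X(x)\le1\}$ be in canonical position. Apply Lemma~\ref{lem:bits} to the $2d$ envelopes of Lemma~\ref{lem:chart}, with $h=\Theta(\eps)$ sufficiently small. For a fixed-point query $q\ne0$, the corresponding point $y$ is rational with $O(\log\inv\eps)$ bits. Hence we can estimate $\mu_X(q)$ with relative error at most $\eps/4$ in $O(1)$ time. We accept if $q=0$ or the estimate is at most $1+\eps/4$. All points of $K$ are accepted, and every accepted point has $\mu_X(q)\le1+\eps$. This proves the upper bound in Theorem~\ref{thm:bits}.

\subsection{Lower Bound}

For completeness we include the classical argument \cite{Dud74,Bro76}. We may assume that $\eps\le1/16$. Let $\Sigma$ be a set of $\Omega(1/\eps^{(d-1)/2})$ unit vectors at pairwise distance at least $\sqrt{8\eps}$, so that $\ang{v,v'}\le1-4\eps$ for distinct $v,v'\in\Sigma$. Fix a polytope $K_0$ with $B\subseteq K_0\subseteq\frac32B$. For $S\subseteq\Sigma$, the polytope $K_S=\conv(K_0\cup2S)$ is in canonical position and has diameter at most $4$.

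For $v\in\Sigma$, choose a fixed-point query $q_v$ within distance $\eps$ of $2(1-\eps)v$. If $v\in S$, then $q_v\in(1-\eps)2v+\eps B\subseteq K_S$. If $v\notin S$, then $\ang{x,v}\le2-8\eps$ on $K_S$, while $\ang{q_v,v}\ge2-3\eps$. In this case $q_v$ is at distance at least $5\eps$ from $K_S$ and must be rejected. The answers to these queries determine $S$, so some $K_S$ requires $\Omega(|\Sigma|)$ bits. This completes the proof of Theorem~\ref{thm:bits}.

\section{Kernels, Diameter, and Width} \label{sec:points}

We now prove Theorem~\ref{thm:points}. It suffices to achieve error $O(\eps)$, since we can then scale $\eps$ by a constant. We may assume that $P$ is full-dimensional. Otherwise its width is zero, and the other problems can be solved within its affine hull.

In $O(n)$ time we can find an affine map $a\mapsto Ta+a_0$ that takes $P$ to a $\gamma$-centered set $X$ \cite{BH01,AHV04}. (Choose $d+1$ points, each farthest from the affine hull of the previous ones. Map them to a regular simplex centered at the origin, and scale.) Let $w(x)=\mu_X(x)+\mu_X(-x)$. For the unit vector $v$ in the direction of $T^{\top}x$, we have
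\[
  \width_v(P)=w(x)/|T^{\top}x|.
\]

To answer an extreme-point query $v$, apply Lemma~\ref{lem:extreme} with $x=(T^{\top})^{-1}v$. The error is at most $\eps\mu_X(x)\le\eps w(x)=\eps\cdot\width_v(P)$, which proves~(i). Querying $v$ and $-v$ gives two points whose width in direction $v$ is at least $(1-2\eps)\width_v(P)$. So the points stored in the structure form a $2\eps$-kernel, which proves~(ii). For the diameter, we query a $\sqrt\eps$-dense set of $O(1/\eps^{k/2})$ directions and return the farthest pair found. One of these directions makes an angle $O(\sqrt\eps)$ with a diametral segment, so the relative error is $O(\eps)$.

For the width, we follow \cite{AFM18b} in passing to the difference set. The set $(X-X)/2$, which we never construct, is $\gamma$-centered and has support function $w/2$. For each facet of $[-1,1]^d$, Lemma~\ref{lem:chart} shows that $f(y)=\max(\phi(y),\theta w(\hat y)/2)$ is admissible. Lemma~\ref{lem:extreme} for $X$ provides an $\eps$-oracle for $f$. We build the atlas of $f$ with $h=\eps$, estimate $w(\hat y)/|T^{\top}\hat y|$ at the center $y$ of every leaf, and return the smallest estimate over all facets. This takes $O(1/\eps^{k/2})$ time.

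Every estimate is within a factor $1-\eps$ of a directional width of $P$. So it remains to show that some leaf center gives a nearly optimal direction. Let the width $w_0$ be attained at $\hat y_0$, where $y_0\in I/\beta$, and let $v_0$ be the unit vector in the direction of $T^{\top}\hat y_0$. For every $x$,
\[
  w_0\ang{T^{\top}x,v_0}\le w_0|T^{\top}x|\le w(x),
\]
with equality at $\hat y_0$. Hence $y\mapsto\theta w_0\ang{T^{\top}\hat y,v_0}/2$ supports $f$ at $y_0$. By Lemma~\ref{lem:local}(i), its gap at the center $y$ of the leaf of $y_0$ is at most $\eps$. Therefore $w(\hat y)\le w_0|T^{\top}\hat y|+2\eps/\theta$. Since $w(\hat y)\ge2\gamma$, for sufficiently small $\eps$ we obtain $w(\hat y)/|T^{\top}\hat y|\le(1+O(\eps))w_0$. This proves~(iii).

\section{Proof of the Square-Integral Bound} \label{sec:proof}

It remains to prove Lemma~\ref{lem:square}. For a convex body $S$ with the origin in its interior, let $S^\circ=\{p:\ang{p,v}\le1\text{ for all }v\in S\}$ be its polar. We use two classical facts. John's theorem \cite{Joh48} states that every convex body in $\RE^k$ lies between $z+E$ and $z+kE$, for some point $z$ and some ellipsoid $E$ centered at the origin. The Mahler-volume bound states that $\vol(S)\vol(S^\circ)=\Omega(1)$ (see, e.g., \cite{Kup08}).

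Write $M_x=M_h(x)$, and let $\|\cdot\|_x$ be the norm with unit ball $M_x$. Let $\kappa=1/(8k)$. Define $Z$ to be the set of pairs $(x,p)\in5I\times\RE^k$ such that
\begin{equation} \label{eq:Z}
  F(y)\ge F(x)+\ang{p,y-x}+\kappa h\|y-x\|_x-h \quad\text{for all } y\in\RE^k.
\end{equation}
The norm depends continuously on $x$, so $Z$ is closed. Taking $y=x+p/|p|$ shows that $|p|=O(1)$ on $Z$. Let $Z_x=\{p:(x,p)\in Z\}$ and $Z^p=\{x:(x,p)\in Z\}$. We show that the first kind of fiber is large and the second is small.

\begin{lemma} \label{lem:fiber1}
For every $x\in5I$, $\vol(Z_x)=\Omega(h^k/\vol(M_x))$.
\end{lemma}

\begin{proof}
Let $p_0\in\partial F(x)$ and $G(v)=F(x+v)-F(x)-\ang{p_0,v}$. The set $S=\{v:G(v)\le h\}$ is a convex body with the origin in its interior. We claim that
\begin{equation} \label{eq:sub}
  G(v)\ge\ang{p,v}-h \quad\text{for all } p\in hS^\circ \text{ and } v\in\RE^k.
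\end{equation}
For $v\in S$ the right side is nonpositive. Otherwise $v=tv'$ with $t>1$ and $G(v')=h$, and convexity gives $G(v)\ge th\ge\ang{p,v}$.

Since $S\cap(-S)\subseteq M_{2h}(x)\subseteq2M_x$, polarity gives
\[
  \tfrac12M_x^\circ\subseteq\conv(S^\circ\cup(-S^\circ))\subseteq S^\circ-S^\circ.
\]
Choose $z$ and $E$ with $z+E\subseteq S^\circ\subseteq z+kE$. Then $S^\circ-S^\circ\subseteq2kE$, and so $z+2\kappa M_x^\circ\subseteq S^\circ$.

Let $p\in hz+\kappa hM_x^\circ$. We may apply~\eqref{eq:sub} to $p+p'$ for every $p'\in\kappa hM_x^\circ$. Maximizing over $p'$ gives $G(v)\ge\ang{p,v}+\kappa h\|v\|_x-h$, which says that $p_0+p\in Z_x$. Thus $Z_x$ contains a translate of $\kappa hM_x^\circ$, and the Mahler-volume bound finishes the proof.
\end{proof}

\begin{lemma} \label{lem:fiber2}
For every $p$, $\int_{Z^p}dx/\vol(M_x)\le(16k)^k$.
\end{lemma}

\begin{proof}
Let $x,y\in Z^p$. Adding~\eqref{eq:Z} to the same inequality with $x$ and $y$ exchanged gives $\kappa h\|y-x\|_x\le2h$. Hence $Z^p\subseteq x+16kM_x$ for \emph{every} $x\in Z^p$. If $Z^p$ has positive volume, the integrand is therefore at most $(16k)^k/\vol(Z^p)$ throughout $Z^p$. Otherwise the integral is zero.
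\end{proof}

By Fubini's theorem, Lemma~\ref{lem:fiber2}, and the bound $|p|=O(1)$ on $Z$,
\[
  \int_{5I}\frac{\vol(Z_x)}{\vol(M_x)}\,dx=\int_{\RE^k}\int_{Z^p}\frac{dx}{\vol(M_x)}\,dp=O(1).
\]
By Lemma~\ref{lem:fiber1}, the integrand on the left is $\Omega(h^k/\vol(M_x)^2)$. This proves Lemma~\ref{lem:square}.

\section{Concluding Remarks}

In fixed dimension and with the floor function available, approximate polytope membership has no trade-off between query time and worst-case space. Constant query time is compatible with Dudley's bound, whether space is counted in words or in bits. The square in Lemma~\ref{lem:square} is what makes this possible. Merely counting the cells would need only the first power, and the second power pays for both the lookup tables and the Legendre transform.

We have not tried to optimize the dependence on $d$. Our constants grow rapidly with the dimension, and we make no claim of practicality. Our bounds are also worst-case over all polytopes. It would be interesting to know the best query time when the space must be proportional to the size of the smallest $\eps$-approximation of the given polytope. Finally, our results do not change the exponent of $1/\eps$ in the known space-time trade-offs for approximate nearest neighbor searching \cite{AFM17a}. By the lower bound in Theorem~\ref{thm:bits}, a better exponent cannot come from a smaller general-purpose membership structure.

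\end{document}
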